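\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Ell}{Ell}

\title[On the Galicki--Salamon Relation]{On the Galicki--Salamon Relation for 3-Sasakian Manifolds and Contact Fano Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Galicki--Salamon relation among the Betti numbers of a regular 3-Sasakian manifold is extended to all compact 3-Sasakian manifolds, and to all contact Fano orbifolds. The extension is a variance identity for age-shifted Hodge numbers, proved by means of an elliptic genus attached to the contact structure. It is applied to the stringy $E$-functions of isolated symplectic singularities.
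\end{abstract}

\maketitle

\section{Introduction}

A basic fact about the topology of 3-Sasakian manifolds is the relation
\begin{equation}\label{GS}
\sum_{k=1}^{n}k(n+1-k)(n+1-2k)\,b_{2k}(S)=0
\end{equation}
of K.~Galicki and S.~Salamon \cite{GS}. Here $S$ is a compact 3-Sasakian manifold of dimension $4n+3$ which is \emph{regular}, meaning that its twistor space is a manifold. The relation is a form of the linear constraint on the Betti numbers of positive quaternionic K\"ahler manifolds in \cite{LS}. Regularity is a severe restriction. In each dimension $4n+3\ge 7$ there are finitely many regular examples \cite{LS} and infinitely many non-regular ones \cite{BG2}. C.~Boyer, K.~Galicki and B.~Mann \cite{BGM} showed that (\ref{GS}) can fail without regularity. As far as we know, no replacement valid for all 3-Sasakian manifolds has been found.

We give such a replacement. The twistor space of any compact 3-Sasakian manifold of dimension $4n+3$ is a contact Fano orbifold of complex dimension $2n+1$. For every such orbifold we sort the Hodge numbers of the inertia orbifold by a shifted degree modulo $n+1$. This produces integers $e_0,\dots,e_n$, and we prove that
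\begin{equation}\label{intro}
\sum_{j=0}^n\Bigl(j-\frac n2\Bigr)^2e_j=\frac{n(n+2)}{12}\sum_{j=0}^n e_j .
\end{equation}
For manifolds this is (\ref{GS}). In general it expresses the left side of (\ref{GS}) as a count of the exceptional orbits of the Reeb flow with explicit integer weights. In particular, the Dedekind sums which occur in the orbifold Riemann--Roch formula all cancel.

Identity (\ref{intro}) resembles the formula of A.~Libgober and J.~Wood \cite{LW} for the second moment of the Hodge numbers. V.~Batyrev \cite{Bat2} gave a stringy version of that formula, and Y.~Jiang and H.-H.~Tseng \cite{JT} proposed to express the second moment of an orbifold as an integral over its double inertia orbifold. We also work on the double inertia orbifold, using the theta quotients from the orbifold elliptic genus \cite{BL,DLM}. The passage from modularity to a second moment is a known argument; see \cite{Gr}. The new point is to give the contact distribution and the contact line bundle different charges, namely $1$ and $-n$. The resulting genus transforms like the elliptic genus of a Calabi--Yau manifold of dimension $n(n+2)$, and a vanishing theorem identifies its constant term.

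Notation and two standard theorems are collected in Section \ref{prelim}. The identity is stated in Section \ref{relation} and proved in Section \ref{elliptic}. Sections \ref{sasaki} and \ref{sing} treat 3-Sasakian manifolds and symplectic singularities. Appendix \ref{examples} checks the identity on examples.

\section{Preliminaries}\label{prelim}

By an \emph{orbifold} we mean a connected smooth proper Deligne--Mumford stack over $\C$ with projective coarse space. The generic stabilizer may be nontrivial. A line bundle is \emph{ample} if some positive power descends to an ample line bundle on the coarse space. For an orbifold $Z$ we use the following notation.

\begin{center}
\begin{tabular}{lp{0.74\textwidth}}
$IZ$ & the inertia orbifold, whose points are pairs $(z,g)$ with $g\in\operatorname{Aut}(z)$.\\
$F$ & a \emph{sector}, that is, a component of $IZ$. The sectors with $g\ne1$ are \emph{twisted}.\\
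$V_a$ & for a bundle $V$ on $Z$ and $0\le a<1$, the subbundle of $V|_F$ on which $g$ acts by $e^{2\pi i a}$. Thus $T_F=(T_Z)_0$.\\
$\age(F)$ & the number $\sum_a a\rk (T_Z)_a$.\\
$\epsilon_p(F)$ & the integer $(-1)^p\chi(F,\Omega_F^p)=\sum_q(-1)^{p+q}h^{p,q}(F)$.\\
$IIZ$ & the double inertia orbifold $\coprod_F IF$, whose points are triples $(z,g,h)$ with $gh=hg$.\\
$\Lambda_yV$ & the class $\sum_p y^p\Lambda^pV$.\\
\end{tabular}
\end{center}

Serre duality, the Hodge decomposition and the hard Lefschetz theorem hold on orbifolds. We need two further results.

The first is the Riemann--Roch formula of Kawasaki \cite{Ka} and To\"en \cite{To}. For a vector bundle $V$ on an orbifold $F$,
\begin{equation}\label{RR}
\chi(F,V)=\sum_{Y}\int_Y\frac{\ch_h(V)\,\td(T_Y)}{\ch_h(\Lambda_{-1}N_{Y/F}^*)} .
\end{equation}
The sum is over the components $Y$ of $IF$, and $h$ is the automorphism carried by $Y$. A Chern root $x$ of the $e^{2\pi ib}$-eigenbundle of $h$ contributes $e^{x+2\pi ib}$ to $\ch_h$.

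The second is the Kodaira--Akizuki--Nakano vanishing theorem. For an ample line bundle $A$ on an orbifold $F$,
\begin{equation}\label{KAN}
H^q(F,\Omega_F^p\otimes A^{-1})=0\qquad\text{if } p+q<\dim F.
\end{equation}
The usual proof by the Bochner--Kodaira--Nakano identity applies, using harmonic theory on orbifolds \cite{Bai}.

\section{The Relation for Contact Fano Orbifolds}\label{relation}

A \emph{contact structure} on an orbifold $Z$ of dimension $2n+1$ is an exact sequence
\[
0\to D\to T_Z\to L\to 0
\]
with $L$ a line bundle, such that the pairing $\Lambda^2D\to L$ induced by the Lie bracket is nondegenerate. The pairing gives
\begin{equation}\label{det}
D\cong D^*\otimes L,\qquad \det D\cong L^n,\qquad K_Z\cong L^{-n-1}.
\end{equation}
We call $Z$ a \emph{contact Fano orbifold} if $L$ is ample. In this section and the next, $Z$ is a contact Fano orbifold of dimension $2n+1$.

\subsection{Sectors}
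For a sector $F$, let $\lambda(F)\in[0,1)$ be such that $g$ acts on $L|_F$ by $e^{2\pi i\lambda(F)}$. Put
\[
r(F):=\age(F)-(n+1)\lambda(F).
\]

\begin{lemma}\label{sectors}
Write $\lambda=\lambda(F)$ and $r=r(F)$.
\begin{enumerate}
\item The number $r$ is an integer, equal to half the rank of $\bigoplus_{a>\lambda}D_a$.
\item If $\lambda>0$, then $T_F=D_0$ and $r+\dim F\le n$.
\item If $\lambda=0$, then $F$ is a contact Fano orbifold of dimension $2(n-r)+1$, with distribution $D_0$ and line bundle $L|_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairing is $g$-equivariant. So it pairs $D_a$ perfectly with $D_{\lambda-a}$ if $a\le\lambda$, and with $D_{1+\lambda-a}$ if $a>\lambda$. Hence it is nondegenerate on $D'=\bigoplus_{a\le\lambda}D_a$ and on $D''=\bigoplus_{a>\lambda}D_a$, and both have even rank. Moreover
\[
2\sum_a a\rk D_a=\lambda\rk D'+(1+\lambda)\rk D''=2n\lambda+\rk D''.
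\]
Since $\age(F)=\lambda+\sum_a a\rk D_a$, this proves (1).

If $\lambda>0$, then $L_0=0$ and so $T_F=D_0$. The bundle $D'$ has rank $2(n-r)$ and contains $D_0\oplus D_\lambda$, which has rank $2\dim F$. This proves (2).

If $\lambda=0$, then $D'=D_0$. Taking invariants gives $0\to D_0\to T_F\to L|_F\to0$, and the pairing on $D_0$ is the restriction of the one on $D$. This proves (3).
\end{proof}

\subsection{Vanishing}
For twistor spaces of quaternionic K\"ahler manifolds, the next lemma is known; compare \cite{LS}. We shall apply it to all sectors with $\lambda=0$.

\begin{lemma}\label{vanishing}
Let $F$ be a contact Fano orbifold of dimension $2m+1$, where $m\ge0$, with distribution $D$ and line bundle $L$.
\begin{enumerate}
\item If $p\le m$, then $\chi(\Lambda^pD^*)=\chi(\Omega_F^p)$ and $\chi(\Lambda^{p-1}D^*\otimes L^{-1})=0$.
\item If $p>m$, then $\chi(\Lambda^pD^*)=0$ and $\chi(\Lambda^{p-1}D^*\otimes L^{-1})=\chi(\Omega_F^p)$.
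\item If $p\ne q$, then $h^{p,q}(F)=0$. Hence $\epsilon_p(F)=b_{2p}(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are exact sequences
\begin{equation}\label{seq}
0\to\Lambda^{p-1}D^*\otimes L^{-1}\to\Omega_F^p\to\Lambda^pD^*\to0 .
\end{equation}
Twist them by $L^{-k}$. Then (\ref{KAN}) and induction on $p$ give
\begin{equation}\label{low}
H^q(\Lambda^pD^*\otimes L^{-k})=0\qquad\text{if } k\ge1 \text{ and } p+q\le2m.
\end{equation}
By (\ref{det}), the Serre dual of $\Lambda^pD^*\otimes L^{-k}$ is $\Lambda^pD^*\otimes L^{-(m+1-p-k)}$. Applying (\ref{low}) to this bundle, we get
\begin{equation}\label{high}
H^q(\Lambda^pD^*\otimes L^{-k})=0\qquad\text{if } p+k\le m \text{ and } q>p.
\end{equation}

Let $s\le m-1$. The group $H^q(\Lambda^sD^*\otimes L^{-1})$ vanishes for $q\le s$ by (\ref{low}), and for $q>s$ by (\ref{high}). So $\Lambda^sD^*\otimes L^{-1}$ has no cohomology, and (\ref{seq}) gives
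\begin{equation}\label{same}
H^q(\Omega_F^p)\cong H^q(\Lambda^pD^*)\qquad\text{for } p\le m.
\end{equation}
This proves (1).

The Serre dual of $\Lambda^pD^*$ is also isomorphic to $\Lambda^{2m-p}D^*\otimes L^{-1}$, which has no cohomology when $p>m$. With (\ref{seq}) this proves (2).

By (\ref{same}) and the case $k=0$ of (\ref{high}), we have $h^{p,q}=0$ if $p\le m$ and $q>p$. Hodge symmetry gives (3) when $\min(p,q)\le m$, and Serre duality gives the remaining cases.
\end{proof}

\subsection{The relation}

\begin{definition}\label{ej}
For $0\le j\le n$, put
\[
e_j(Z):=\sum_F\ \sum_{p+r(F)\,\equiv\, j \ (\mathrm{mod}\ n+1)}\epsilon_p(F),
\]
where $F$ runs over all sectors. Let $t_j(Z)$ be the same sum taken over the twisted sectors only.
\end{definition}

\begin{thm}\label{main}
For every contact Fano orbifold $Z$ of dimension $2n+1$, we have $e_j(Z)=e_{n-j}(Z)$ and
\[
\sum_{j=0}^n\Bigl(j-\frac n2\Bigr)^2e_j(Z)=\frac{n(n+2)}{12}\sum_{j=0}^n e_j(Z).
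\]
\end{thm}

The proof occupies Section \ref{elliptic}. It is convenient to introduce the integers
\[
B(j):=3j(j-n)+\frac{n(n-1)}2=3\Bigl(j-\frac n2\Bigr)^2-\frac{n(n+2)}4 .
\]
The identity then reads $\sum_jB(j)e_j(Z)=0$.

\begin{cor}\label{uniform}
If $n\le3$, then $e_0(Z)=\dots=e_n(Z)$. If $n=4$, then $2e_0(Z)=e_1(Z)+e_2(Z)$.
\end{cor}

\begin{proof}
Use the symmetry $e_j=e_{n-j}$. For $n=2,3,4$, the values of $B$ are $(1,-2,1)$, $(3,-3,-3,3)$ and $(6,-3,-6,-3,6)$.
\end{proof}

\section{The Elliptic Genus of a Contact Orbifold}\label{elliptic}

\subsection{Theta quotients}
For $\operatorname{Im}\tau>0$ put $q=e^{2\pi i\tau}$ and
\[
\theta(x|\tau):=(e^{x/2}-e^{-x/2})\prod_{k\ge1}\frac{(1-q^ke^x)(1-q^ke^{-x})}{(1-q^k)^2}.
\]
The zeros of $\theta$ are simple and form the lattice $2\pi i(\Z+\Z\tau)$. The classical transformation laws are
\begin{gather*}
\theta(x+2\pi i|\tau)=-\theta(x|\tau),\qquad
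\theta(x-2\pi i\tau|\tau)=-e^{x-\pi i\tau}\theta(x|\tau),\\
\theta(x|\tau+1)=\theta(x|\tau),\qquad
\theta\Bigl(\frac x\tau\Big|-\frac1\tau\Bigr)=\frac1\tau\,e^{x^2/(4\pi i\tau)}\theta(x|\tau).
\end{gather*}
As in \cite{BL,DLM}, for $a,b\in\Q$ consider
\[
\phi_{a,b}(x,t|\tau):=e^{at}\,\frac{\theta(x+2\pi i(b-a\tau)-t\,|\,\tau)}{\theta(x+2\pi i(b-a\tau)\,|\,\tau)} .
\]
By the first two laws, this depends only on the class of $(a,b)$ in $(\Q/\Z)^2$. It is holomorphic at $x=0$ when that class is nonzero, and $x\phi_{0,0}$ is holomorphic at $x=0$.

\begin{lemma}\label{phi}
\hfill
\begin{enumerate}
\item $\phi_{a,b}(x,t|\tau+1)=\phi_{a,b-a}(x,t|\tau)$.
\item $\phi_{a,b}(x/\tau,t/\tau\,|-1/\tau)=e^{(t^2-2tx)/(4\pi i\tau)}\,\phi_{-b,a}(x,t|\tau)$.
\item As $\operatorname{Im}\tau\to\infty$,
\[
\phi_{a,b}(x,t|\tau)\longrightarrow
\begin{cases}
e^{(a-1/2)t}&\text{if } 0<a<1,\\[4pt]
e^{-t/2}\,\dfrac{1-e^{t}e^{-x-2\pi ib}}{1-e^{-x-2\pi ib}}&\text{if } a=0.
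\end{cases}
\]
The convergence is uniform for $x$ near $0$ and $t$ bounded, after multiplication by $x$ in the case $(a,b)=(0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), put $w=x+2\pi i(a+b\tau)$. The left side equals
\[
\exp\Bigl(\frac{at}\tau+\frac{(w-t)^2-w^2}{4\pi i\tau}\Bigr)\frac{\theta(w-t|\tau)}{\theta(w|\tau)},
\]
and the exponent simplifies to $(t^2-2tx)/(4\pi i\tau)-bt$.

For (3), put $w=x+2\pi i(b-a\tau)$ with $0\le a<1$. The infinite products in $\theta(w-t)$ and $\theta(w)$ tend to $1$. The remaining factor of $\phi_{a,b}$ is
\[
e^{(a-1/2)t}\,\frac{1-e^{t-w}}{1-e^{-w}},
\]
and $e^{-w}\to0$ if $a>0$.
\end{proof}

\subsection{Modularity}
Let $Y$ be a component of $IIZ$. Decompose $L|_Y$ and $D|_Y$ into joint eigenbundles of $g$ and $h$. Let $x_0=c_1(L|_Y)$, and let $x_1,\dots,x_{2n}$ be the Chern roots of the eigenbundles of $D|_Y$. Write $e^{2\pi ia_k}$ and $e^{2\pi ib_k}$ for the eigenvalues of $g$ and $h$ belonging to $x_k$, with $a_k,b_k\in[0,1)$. The $x_k$ with $a_k=b_k=0$ are the Chern roots of $T_Y$.

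Assign the charges $\nu_0=-n$ and $\nu_1=\dots=\nu_{2n}=1$. By (\ref{det}),
\begin{equation}\label{charges}
\sum_k\nu_kx_k=c_1(D)-n\,c_1(L)=0,\qquad \sum_k\nu_k^2=n(n+2).
\end{equation}

\begin{definition}
The \emph{elliptic genus} of the contact orbifold $Z$ is
\[
\Ell(t|\tau):=\sum_{Y\subset IIZ}\int_Y\ \prod_{a_k=b_k=0}x_k\ \prod_{k=0}^{2n}\phi_{a_k,b_k}(x_k,\nu_kt|\tau).
\]
\end{definition}

The integrand is a power series in the $x_k$, symmetric in the roots of each eigenbundle. Its coefficients are holomorphic in $t$ and $\tau$, and hence so is $\Ell$.

\begin{prop}\label{modular}
We have $\Ell(t|\tau+1)=\Ell(t|\tau)$ and
\[
\Ell\Bigl(\frac t\tau\Big|-\frac1\tau\Bigr)=\exp\Bigl(\frac{n(n+2)t^2}{4\pi i\tau}\Bigr)\Ell(t|\tau).
\]
\end{prop}

\begin{proof}
The maps
\[
(z,g,h)\mapsto(z,g,g^{-1}h),\qquad (z,g,h)\mapsto(z,h^{-1},g)
\]
are automorphisms of $IIZ$ over $Z$. They change the labels $(a_k,b_k)$ into $(a_k,b_k-a_k)$ and $(-b_k,a_k)$ respectively. Neither change of labels alters the sum over $Y$. The first formula therefore follows from Lemma \ref{phi}(1).

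For the second, replace every $x_k$ by $x_k/\tau$ in the integrand of $\Ell(t/\tau\,|-1/\tau)$. This multiplies the integral over $Y$ by $\tau^{-\dim Y}$. The factor $\prod_{a_k=b_k=0}x_k$ is itself multiplied by $\tau^{-\dim Y}$. So the integral does not change if the replacement is made only inside the functions $\phi$. By Lemma \ref{phi}(2), the product of these functions then becomes
\[
\exp\Bigl(\frac{t^2\sum_k\nu_k^2-2t\sum_k\nu_kx_k}{4\pi i\tau}\Bigr)\prod_k\phi_{-b_k,a_k}(x_k,\nu_kt|\tau).
\]
Now apply (\ref{charges}) and sum over $Y$.
\end{proof}

\subsection{The constant term}

\begin{prop}\label{constant}
Uniformly for bounded $t$,
\[
\lim_{\operatorname{Im}\tau\to\infty}\Ell(t|\tau)=\sum_{j=0}^ne_j(Z)\,e^{(j-n/2)t}.
\]
\end{prop}

\begin{proof}
Put $y=e^t$. Fix a sector $F$, write $\lambda=\lambda(F)$ and $r=r(F)$, and consider the components $Y$ of $IF$. By Lemma \ref{phi}(3), in the limit each index $k$ contributes the factor $y^{\nu_k(a_k-1/2)}$. The exponents add up to
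\[
\bigl(\age(F)-\lambda-n\bigr)-n\bigl(\lambda-\tfrac12\bigr)=r-\frac n2 .
\]
Each index with $a_k=0$ contributes in addition
\[
\frac{1-y^{\nu_k}e^{-x_k-2\pi ib_k}}{1-e^{-x_k-2\pi ib_k}},
\]
multiplied by $x_k$ if $b_k=0$. These indices correspond to the Chern roots of $T_F$. By (\ref{RR}), the total contribution of $F$ is thus $y^{-n/2}P_F(y)$, where
\[
P_F(y)=y^{r}\,\chi\bigl(F,\ \Lambda_{-y}D_0^*\otimes\Lambda_{-y^{-n}}L_0^*\bigr).
\]

Suppose that $\lambda>0$. Then $L_0=0$ and $D_0=T_F$, so
\[
P_F(y)=\sum_p\epsilon_p(F)\,y^{p+r}.
\]
All exponents lie in $[0,n]$ by Lemma \ref{sectors}.

Suppose that $\lambda=0$, and put $m=n-r$. Then $\Lambda_{-y^{-n}}L_0^*=1-y^{-n}L^{-1}$, and so
\[
P_F(y)=y^r\sum_p(-y)^p\Bigl(\chi(\Lambda^pD_0^*)+y^{-n-1}\chi(\Lambda^{p-1}D_0^*\otimes L^{-1})\Bigr).
\]
By Lemmas \ref{sectors}(3) and \ref{vanishing},
\[
P_F(y)=\sum_{p=0}^{m}\epsilon_p(F)\,y^{p+r}+\sum_{p=m+1}^{2m+1}\epsilon_p(F)\,y^{p+r-n-1}.
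\]
Again all exponents lie in $[0,n]$.

In both cases $\epsilon_p(F)$ is multiplied by $y^j$, where $j\in[0,n]$ is the residue of $p+r$ modulo $n+1$. Summing over $F$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Applying the second formula of Proposition \ref{modular} twice gives $\Ell(-t|\tau)=\Ell(t|\tau)$. By Proposition \ref{constant}, it follows that $e_j=e_{n-j}$.

The Eisenstein series $E_2=1-24\sum_{k\ge1}kq^k/(1-q^k)$ satisfies
\[
E_2(-1/\tau)=\tau^2E_2(\tau)+\frac{6\tau}{\pi i}.
\]
By Proposition \ref{modular}, the function
\[
\exp\Bigl(-\frac{n(n+2)}{24}E_2(\tau)t^2\Bigr)\Ell(t|\tau)
\]
is therefore invariant under $\tau\mapsto\tau+1$ and under $(t,\tau)\mapsto(t/\tau,-1/\tau)$. Its coefficient of $t^2$ has a limit as $\operatorname{Im}\tau\to\infty$, by Proposition \ref{constant}. So this coefficient is a holomorphic modular form of weight $2$ for $SL_2(\Z)$, and hence is zero. Its limit is
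\[
\frac12\sum_j\Bigl(j-\frac n2\Bigr)^2e_j-\frac{n(n+2)}{24}\sum_je_j ,
\]
which proves the theorem.
\end{proof}

\section{The Relation for 3-Sasakian Manifolds}\label{sasaki}

Let $S$ be a compact connected 3-Sasakian manifold of dimension $4n+3$, with $n\ge1$. Any one of its Reeb vector fields generates a locally free circle action, which we take to be effective. The \emph{twistor space} $Z=[S/U(1)]$ is a contact Fano orbifold, and the Euler class of $S\to Z$ is a nonzero rational multiple of $c_1(L)$ \cite{BG1,BG2}. The twisted sectors of $Z$ are the components of $[S^\gamma/U(1)]$ for $\gamma\in U(1)\setminus\{1\}$. There are none exactly when $S$ is regular. Write $t_j=t_j(Z)$, as in Definition \ref{ej}.

\begin{thm}\label{sasakian}
For every compact 3-Sasakian manifold $S$ of dimension $4n+3$,
\[
\sum_{k=1}^{n}k(n+1-k)(n+1-2k)\,b_{2k}(S)=\sum_{j=0}^n\Bigl(3j(j-n)+\frac{n(n-1)}2\Bigr)t_j .
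\]
\end{thm}

\begin{proof}
The untwisted sector has $r=0$. By Lemma \ref{vanishing}(3) and Poincar\'e duality,
\begin{equation}\label{split}
e_j(Z)=b_{2j}(Z)+b_{2(n-j)}(Z)+t_j .
\end{equation}
Since $B(j)=B(n-j)$, Theorem \ref{main} gives
\[
\sum_{j=0}^nB(j)t_j=-2\sum_{j=0}^nB(j)\,b_{2j}(Z).
\]
The Gysin sequence and the hard Lefschetz theorem give $b_{2j}(Z)=\sum_{k=0}^jb_{2k}(S)$ for $j\le n$. Direct summation gives
\[
2\sum_{j=0}^{k-1}B(j)=k(n+1-k)(n+1-2k),
\]
which vanishes for $k=n+1$. Hence
\[
-2\sum_{j=k}^nB(j)=k(n+1-k)(n+1-2k).
\]
Exchanging the order of summation over $j$ and $k$ finishes the proof.
\end{proof}

By (\ref{split}) we have $t_j=t_{n-j}$. This gives the following formulas in the first two nontrivial dimensions.

\begin{cor}
If $\dim S=11$, then $b_4(S)-b_2(S)=t_1-t_0$. If $\dim S=15$, then $b_6(S)-b_2(S)=t_1-t_0$.
\end{cor}

\begin{rmk}
Suppose that the circle action has finitely many exceptional orbits. Then each twisted sector has dimension zero. The number $t_j$ counts the pairs consisting of an exceptional orbit and a nontrivial element of its stabilizer for which $r=j$. By Lemma \ref{sectors}(1), $r$ is determined by the eigenvalues of the linearized return map of the Reeb flow.
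\end{rmk}

At the other extreme, all twisted sectors may have the largest dimension allowed by Lemma \ref{sectors}(2).

\begin{cor}\label{two}
Suppose that every nontrivial stabilizer of $Z$ has order two and acts on $L$ by $-1$. Then the coarse spaces $M$ of the twisted sectors are manifolds of complex dimension $n$, and the left side of \textup{(\ref{GS})} equals
\[
\frac14\sum_M\int_M\bigl(2c_1(M)c_{n-1}(M)-n(n+1)c_n(M)\bigr).
\]
\end{cor}

\begin{proof}
On a twisted sector $F$ we have $\lambda=1/2$, and $D=D_0\oplus D_{1/2}$ with the summands paired perfectly. So $\dim F=n$ and $r=0$. All stabilizers of $F$ have order two, so its coarse space $M$ is smooth, and $\epsilon_p(F)=\epsilon_p(M)$. The Libgober--Wood formula \cite{LW} states that
\[
\sum_p\Bigl(p-\frac n2\Bigr)^2\epsilon_p(M)=\frac1{12}\int_M\bigl(n\,c_n(M)+2c_1(M)c_{n-1}(M)\bigr).
\]
Substitute this and $\sum_p\epsilon_p(M)=\int_Mc_n(M)$ into Theorem \ref{sasakian}.
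\end{proof}

\begin{rmk}
The weights $B(j)$ take both signs when $n\ge2$. Theorem \ref{sasakian} determines the failure of (\ref{GS}) exactly, but it does not give a condition on the Betti numbers of a non-regular $S$ alone.
\end{rmk}

\section{The Relation for Isolated Symplectic Singularities}\label{sing}

Let $C$ be a normal affine variety of dimension $2n+2\ge4$, with an effective $\C^*$-action which contracts it to a point $o$. Assume that $C\setminus\{o\}$ is smooth and carries an algebraic symplectic form $\omega$ of weight $l>0$. We call $C$ a \emph{conical isolated symplectic singularity of weight $l$}. The closures of the minimal nilpotent orbits in simple Lie algebras of rank at least two are examples of weight one; see \cite{Be}.

Put $Z=[(C\setminus\{o\})/\C^*]$. The contraction of $\omega$ with the Euler vector field is a one-form with differential $l\omega$. It defines a contact structure on $Z$ with $L=\cO(l)$, so $Z$ is a contact Fano orbifold.

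The total space of $\cO(-1)$ is a smooth stack with a proper birational map to $C$. The form $\omega^{n+1}$ vanishes along its zero section to order $d-1$, where $d=l(n+1)$. So $C$ has log terminal singularities, and its stringy $E$-function is defined. The orbifold formula for the stringy $E$-function of a pair \cite{Bat1,Ya} reads in this case
\begin{equation}\label{Est}
E_{st}(C;y,1)=E(C\setminus\{o\};y,1)+\frac{y-1}{y^d-1}\,N(y),
\end{equation}
where $E$ is the Hodge--Deligne polynomial and
\[
N(y)=\sum_F\sum_p\epsilon_p(F)\,y^{\,p+\age(F)+d\,w(F)} .
\]
Here $F$ runs over the sectors of $Z$, and $w(F)\in[0,1)$ is such that $g$ acts on $\cO(-1)$ by $e^{2\pi iw(F)}$.

\begin{thm}\label{stringy}
Let $C$ be a conical isolated symplectic singularity of dimension $2n+2\le8$. Then $E_{st}(C;y,1)$ has no pole at any $(n+1)$-st root of unity. If $C$ has weight one, then $E_{st}(C;y,1)$ lies in $\Z[y]$, and the stringy Euler number of $C$ is an integer.
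\end{thm}

\begin{proof}
Since $L=\cO(l)$, the number $l\,w(F)+\lambda(F)$ is an integer. So $\age(F)+d\,w(F)$ is a nonnegative integer congruent to $r(F)$ modulo $n+1$. It follows that $N(y)\in\Z[y]$ and
\begin{equation}\label{reduce}
N(y)\equiv\sum_{j=0}^ne_j(Z)\,y^j\pmod{y^{n+1}-1}.
\end{equation}
By Corollary \ref{uniform}, $N(y)$ is divisible by $1+y+\dots+y^n$. All assertions now follow from (\ref{Est}).
\end{proof}

The bound on the dimension is sharp, as the example in \ref{Dfour} shows.

\appendix

\section{Examples}\label{examples}

\subsection{Weighted projective spaces}
Let $C=\C^{2n+2}$ with its standard symplectic form. Give the Darboux coordinates positive weights with no common factor, so that the weights of each conjugate pair add up to $l$. Then $Z$ is a weighted projective space. Since $C$ is smooth, the last term of (\ref{Est}) equals $1$. Hence $N(y)=1+y+\dots+y^{d-1}$. The congruence (\ref{reduce}) holds in every dimension, and it gives $e_j(Z)=l$ for all $j$. The uniform distribution on $\{0,\dots,n\}$ has variance $n(n+2)/12$, in agreement with Theorem \ref{main}.

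\subsection{The minimal nilpotent orbit of $\mathfrak{so}_8$}\label{Dfour}
Here $n=4$, and $Z$ is the Grassmannian of isotropic planes in $\C^8$. Its even Betti numbers are $1,1,3,3,4,4,3,3,1,1$. Therefore
\[
(e_0,\dots,e_4)=(5,4,6,4,5),
\]
and $2e_0=e_1+e_2$, as in Corollary \ref{uniform}. The orbit closure $C$ has dimension $10$ and weight one. By (\ref{Est}), its stringy Euler number is $24/5$.

\subsection{A family of non-regular 3-Sasakian manifolds}
The minimal nilpotent orbit of $\mathfrak{sl}_{n+2}$ consists of the nonzero matrices $A=uv^T$ with $v^Tu=0$. Its link $S_0$ is a regular 3-Sasakian manifold of dimension $4n+3$, with twistor space
\[
Z_0=\{([u],[v])\in\PP^{n+1}\times\PP^{n+1}: v^Tu=0\}.
\]
The involution $\sigma(A)=-A^T$ is an automorphism of $\mathfrak{sl}_{n+2}$ which preserves $\mathfrak{su}_{n+2}$, so it preserves the 3-Sasakian structure. It acts freely on $S_0$, because a skew-symmetric matrix cannot have rank one. Hence $S=S_0/\sigma$ is a 3-Sasakian manifold. Its twistor space is $[Z_0/\sigma]$, where $\sigma$ exchanges the two factors.

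We first compute the left side of Theorem \ref{sasakian}. The two hyperplane classes of $Z_0$ pull back to opposite classes $\pm\eta$ on $S_0$, and $\eta^k$ is a basis of $H^{2k}(S_0,\Q)$ for $k\le n$. So for $k\le n$, the number $b_{2k}(S)$ is $1$ if $k$ is even and $0$ if $k$ is odd. If $n$ is odd, the terms with $k$ and $n+1-k$ cancel, and the left side is $0$. If $n=2m$, it is
\[
\sum_{s=1}^m2s(2m+1-2s)(2m+1-4s)=-m(m+1).
\]
In particular (\ref{GS}) fails for every even $n$.

On the right side there is one twisted sector. Its coarse space is the diagonal of $Z_0$, a smooth quadric $Q$ of dimension $n$. It has $\lambda=1/2$ and age $(n+1)/2$, so $r=0$ and $t_j=b_{2j}(Q)$. Thus every $t_j$ equals $1$, except that $t_m=2$ when $n=2m$. Since $\sum_jB(j)=0$, the right side is $0$ for odd $n$, and is $B(m)=-m(m+1)$ for $n=2m$. These are the values found above.

\begin{thebibliography}{99}

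\bibitem{Bai} W. L. Baily, \emph{The decomposition theorem for V-manifolds}, Amer. J. Math. 78 (1956), 862--888.

\bibitem{Bat1} V. Batyrev, \emph{Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. 1 (1999), 5--33.

\bibitem{Bat2} V. Batyrev, \emph{Stringy Hodge numbers and Virasoro algebra}, Math. Res. Lett. 7 (2000), 155--164.

\bibitem{Be} A. Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000), 541--549.

\bibitem{BL} L. Borisov and A. Libgober, \emph{Elliptic genera of singular varieties}, Duke Math. J. 116 (2003), 319--351.

\bibitem{BG1} C. Boyer and K. Galicki, \emph{The twistor space of a 3-Sasakian manifold}, Internat. J. Math. 8 (1997), 31--60.

\bibitem{BG2} C. Boyer and K. Galicki, \emph{Sasakian Geometry}, Oxford University Press, 2008.

\bibitem{BGM} C. Boyer, K. Galicki and B. Mann, \emph{A note on smooth toral reductions of spheres}, Manuscripta Math. 95 (1998), 149--158.

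\bibitem{DLM} C. Dong, K. Liu and X. Ma, \emph{On orbifold elliptic genus}, in: Orbifolds in Mathematics and Physics, Contemp. Math. 310 (2002), 87--105.

\bibitem{GS} K. Galicki and S. Salamon, \emph{Betti numbers of 3-Sasakian manifolds}, Geom. Dedicata 63 (1996), 45--68.

\bibitem{Gr} V. Gritsenko, \emph{Complex vector bundles and Jacobi forms}, arXiv:math/9906191.

\bibitem{JT} Y. Jiang and H.-H. Tseng, \emph{On Virasoro constraints for orbifold Gromov--Witten theory}, arXiv preprint, April 2007.

\bibitem{Ka} T. Kawasaki, \emph{The Riemann--Roch theorem for complex V-manifolds}, Osaka J. Math. 16 (1979), 151--159.

\bibitem{LS} C. LeBrun and S. Salamon, \emph{Strong rigidity of positive quaternion-K\"ahler manifolds}, Invent. Math. 118 (1994), 109--132.

\bibitem{LW} A. Libgober and J. Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. 32 (1990), 139--154.

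\bibitem{To} B. To\"en, \emph{Th\'eor\`emes de Riemann--Roch pour les champs de Deligne--Mumford}, K-Theory 18 (1999), 33--76.

\bibitem{Ya} T. Yasuda, \emph{Motivic integration over Deligne--Mumford stacks}, Adv. Math. 207 (2006), 707--761.

\end{thebibliography}

\end{document}
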